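\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\rank}{\mathtt{rank}}
\newcommand{\point}{\mathtt{point}}
\newcommand{\scan}{\mathtt{scan}}
\newcommand{\lcp}{\mathtt{lcp}}
\newcommand{\cmp}{\mathtt{cmp}}

\title{Simple and Fast Preprocessing for Optimal Orthogonal Range Reporting and Range Successor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gao, He and Nekrich (ESA 2020) proved that $O(n\sqrt{\lg n})$ time on a word RAM suffices to preprocess $n$ points of an $n\times n$ grid for three kinds of queries. Orthogonal range reporting and sorted range reporting then take $O(\lg\lg n+k)$ time for $k$ output points, using $O(n\lg^{\epsilon}n)$ words, and orthogonal range successor takes $O(\lg\lg n)$ time, using $O(n\lg\lg n)$ words. We give a short proof of all three results. It uses one binary wavelet tree and one query algorithm, and it needs no reductions to smaller grids. The new step computes the Patricia trie of every block of about $\lg^{2/3}n$ consecutive points, at every node of the tree, in constant time per block and without looking at the coordinates of these points.
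\end{abstract}

\section{Introduction}

In two-dimensional orthogonal range searching, a set $N$ of $n$ points is preprocessed for questions about $N\cap Q$, where $Q$ is an axis-parallel rectangle given at query time. \emph{Orthogonal range reporting} lists $N\cap Q$. \emph{Orthogonal range successor} returns its lowest point. \emph{Sorted range reporting} lists it from bottom to top; the user may stop at any moment and pays only for the points seen so far. The other three directions are obtained by reflecting or exchanging the axes. Throughout, $k$ is the number of points reported and $\epsilon$ is any positive constant.

When such a structure is built in the course of an algorithm, or as part of a text index, its construction can dominate the running time. The fastest structures are based on range trees, whose node lists have $\Theta(n\lg n)$ entries in total. To build them in $o(n\lg n)$ time, one has to index these lists without ever writing them out.

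\paragraph{Previous Work.}
Alstrup, Brodal and Rauhe~\cite{ABR} achieved $O(\lg\lg n+k)$ reporting time with $O(n\lg^\epsilon n)$ words. Chan, Larsen and P\u{a}tra\c{s}cu~\cite{CLP} derived this and other tradeoffs from \emph{ball inheritance}, the problem of retrieving a given entry of a given node list. Nekrich and Navarro~\cite{NN} obtained the same bounds for sorted reporting, and Zhou~\cite{Zhou} supported range successor in $O(\lg\lg n)$ time with $O(n\lg\lg n)$ words. By the predecessor lower bound~\cite{PT}, these query times cannot be improved within $n\lg^{O(1)}n$ space.

Construction in $O(n\sqrt{\lg n})$ time was first achieved for range counting~\cite{CP}, and later for wavelet trees~\cite{BGKS,MNV} and for a linear-space range successor structure~\cite{BP}. Gao, He and Nekrich~\cite{GHN} achieved it for the three optimal structures above. Their proof, the only one we know of, treats each problem by a chain of reductions to narrow and then small grids. It uses wavelet trees of three different fanouts and several ball inheritance structures, together with packed constructions for partial rank, range minima and predecessor search, packed sorting, and atomic heaps. Recently, Kempa and Kociumaka~\cite{KK} gave equally fast constructions for whole families of tradeoffs for prefix select, a string version of ball inheritance.

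\paragraph{Our Results.}
For any $2\le\tau\le\sqrt{\lg n}$, we construct deterministically in $O(n\sqrt{\lg n})$ time a structure of $O(n\tau\log_\tau\lg n)$ words that supports sorted range reporting in $O(\lg\lg n+k\log_\tau\lg n)$ time. Two values of $\tau$ give the three results of~\cite{GHN}:
\begin{itemize}
\item $\tau=\lg^\epsilon n$ gives reporting and sorted reporting in $O(\lg\lg n+k)$ time with $O(n\lg^\epsilon n)$ words;
\item $\tau=2$ gives range successor in $O(\lg\lg n)$ time with $O(n\lg\lg n)$ words.
\end{itemize}
The only data structure that we use as a black box is one for one-dimensional successor search, and it may have polylogarithmic overhead in both space and construction time.

\paragraph{Overview of Our Approach.}
The query algorithm follows the outline of~\cite{NN,Zhou}. A rectangle is split at a lowest common ancestor into two parts. In each part, we look for the entries of a node list that reach a threshold. The lists are cut into blocks of $B\approx\lg^{2/3}n$ entries. Block maxima lead us to the relevant blocks, and the Patricia trie of a block identifies its relevant entries after one ball inheritance query. There are only $O(n\lg^{1/3}n)$ blocks, so once their tries are known, the block maxima can be processed by ordinary, unpacked algorithms.

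The difficulty is to obtain the tries. A block of a node is a merge of two short intervals of its children, which suggests working bottom-up. However, these intervals are not aligned with the children's blocks. Overlapping windows of length $2B$ repair the alignment, but then the trie of a window calls for still longer windows in the children. Our observation is that the trie of a window need not be correct. It is enough to keep \emph{any} trie that is correct on the pairs of entries at distance less than $B$. Distances do not grow when we pass to a child, so this weaker invariant can be maintained by one table lookup per window. This step, in Section~\ref{sec:tries}, replaces the grid reductions of~\cite{GHN}.

The remaining parts adapt known techniques, which we credit where they appear. Section~\ref{sec:ball} constructs ball inheritance for all $\tau$ at once, Section~\ref{sec:scan} handles threshold queries, and Section~\ref{sec:main} assembles the structure.

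\section{Preliminaries}

\paragraph{Notation.}
We work on a word RAM with words of $\Theta(\lg n)$ bits, and assume that $n$ exceeds a suitable constant. All bounds are deterministic and worst-case. Let $[m]=\{0,\dots,m-1\}$. Until Section~\ref{sec:main}, $n$ is a power of two and $N$ is in \emph{rank space}: each element of $[n]$ occurs once as an $x$-coordinate and once as a $y$-coordinate. We set
\[
L=\lg n,\qquad B=\lceil L^{2/3}\rceil,\qquad s=\text{the power of two in }[\sqrt L,\,2\sqrt L).
\]
Elements of $[n]$ are read as $L$-bit strings, with bit $0$ the most significant. \emph{Block} $g$ of a sequence consists of positions $gB,\dots,(g+1)B-1$; the last block may be shorter. Sequences of short items are stored \emph{packed}, that is, with their bits concatenated.

Consider a function whose arguments total at most $L/2+O(B\lg L)$ bits, whose value fits in $O(1)$ words, and which can be evaluated in $n^{o(1)}$ time. Since $B\lg L=o(L)$, it can be tabulated in $n^{1/2+o(1)}$ time and space. We use a constant number of such tables and call an access to one a \emph{lookup}.

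For a bit vector $M$ of length $m$, let $\rank_\beta(M,i)$ be the number of bits equal to $\beta$ among its first $i$ bits. We store the answer at every $\lfloor L/2\rfloor$-th position and finish a query with a lookup. This supports $\rank$ in $O(1)$ time, using $O(m+L)$ bits and $O(1+m/L)$ construction time.

\paragraph{Wavelet Trees.}
Take the complete binary tree whose leaves are the $x$-coordinates in order, with the root at level $0$. The children of $v$ are $v_0$ and $v_1$. For a node $v$ at level $\ell$, let $N_v$ be the list of the $m_v=n/2^\ell$ points below $v$, sorted by $y$. Let $X_v$ and $Y_v$ be the sequences of their coordinates. These are not stored, except at the root. An internal node stores the bit vector $M_v$, where $M_v[i]$ is bit $\ell$ of $X_v[i]$. If $M_v[i]=\beta$, then $N_v[i]$ has position $\rank_\beta(M_v,i)$ in $N_{v_\beta}$. In summing costs, we use that there are fewer than $2n$ nodes and that $\sum_v m_v=n(L+1)$.

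We need two basic operations. First, the lists of any one level can be \emph{written out} in $O(n)$ time, by taking the points in $y$-order and appending each to the list of its node. Second, suppose that the points of $N_v$ carry packed labels of $\lambda=O(\sqrt L)$ bits. Given $M_v$, we can \emph{split} these into the packed label sequences of $v_0$ and $v_1$ in $O(1+m_v\lambda/L)$ time, since one lookup handles $\lfloor L/(4\lambda)\rfloor$ labels together with their bits of $M_v$.

\begin{lemma}[\cite{BGKS,MNV}]\label{lem:wavelet}
The vectors $M_v$, with support for $\rank$, occupy $O(n)$ words and can be constructed in $O(n\sqrt L)$ time.
\end{lemma}
\begin{proof}
Write out each level $\ell<L$ divisible by $s$. Label each point with bits $\ell,\dots,\ell+s-1$ of its $x$-coordinate, padded with zeros if necessary. Split these labels down through $s$ levels, at each node first extracting $M_v$ from the labels by lookups. The time is $O(nL/s)+\sum_v O(1+m_vs/L)=O(n\sqrt L)$.
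\end{proof}

\paragraph{Patricia Tries.}
For distinct $z,z'\in[n]$, let $\lcp(z,z')$ be the index of the first bit in which they differ. It is found by lookups on the two halves of their exclusive or. Let $\cmp(z,z')$ consist of $\lcp(z,z')$ and one bit telling whether $z<z'$.

A \emph{trie on $r$ positions} is an ordered full binary tree whose leaves are labelled bijectively by $[r]$, and whose internal nodes have labels in $[L]$ that increase along every downward path. For two leaves $i$ and $j$, the trie \emph{predicts} a value of $\cmp$: the label of their lowest common ancestor, and whether $i$ is to the left of $j$. A trie on at most $2B$ positions is encoded in $O(B\lg L)$ bits, so a lookup can take any constant number of such tries as arguments.

The \emph{Patricia trie} of distinct keys $z_0,\dots,z_{r-1}$ is their binary trie with unary nodes contracted. Each internal node is labelled by the index of the bit on which it branches, and the leaf of $z_i$ is labelled $i$. The keys themselves are not stored. This trie predicts $\cmp(z_i,z_j)$ for all $i\ne j$. No other trie does so: the smallest predicted label must be that of the root, the pairs with this label determine the leaves on either side, and the argument repeats in the subtrees. Given the keys, the Patricia trie is built in $O(1+r\lg r)$ time, by sorting them and taking the Cartesian tree of the $\lcp$ values of neighbours.

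The next lemma is the classical blind search~\cite{AFK,FG,GORR}.

\begin{lemma}\label{lem:blind}
Given the Patricia trie of $r\le B$ keys $z_0,\dots,z_{r-1}$ and a value $q\in[n]$, the set $\{j:z_j\ge q\}$ can be computed, as a bit mask, in $O(1)$ time and with one access to a key.
\end{lemma}
\begin{proof}
Walk down from the root, following bit $e$ of $q$ at a node labelled $e$. Since labels increase, two lookups suffice, one for each half of $q$. Let $i$ be the leaf reached. Access $z_i$ and set $p=\lcp(q,z_i)$, or $p=L$ if $q=z_i$.

Let $j\ne i$ and $e=\lcp(z_i,z_j)$. The walk tested bit $e$, so $q$ and $z_i$ agree there and $e\ne p$. If $e<p$, then $z_j$ compares with $q$ as it compares with $z_i$. If $e>p$, then $z_j$ compares with $q$ as $z_i$ does. Hence the mask is a function of the trie, $i$, $p$ and whether $z_i\ge q$, and one more lookup returns it.
\end{proof}

\paragraph{Successor Search.}
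Our one black box is Willard's $x$-fast trie~\cite{Willard}, implemented with deterministic dictionaries~\cite{HMP}. A stronger statement appears in~\cite[Lemma~3.6]{BCKM}.

\begin{lemma}\label{lem:succ}
A set of $m$ integers of $O(L)$ bits can be preprocessed in $O(mL^2)$ time into $O(mL)$ words, so that the rank of the smallest element that is at least $q$, if there is one, can be found in $O(\lg L)$ time for any $q$.
\end{lemma}

\section{Fast Construction of Block Tries}\label{sec:tries}

\begin{lemma}\label{lem:tries}
Given the vectors $M_v$ with support for $\rank$, the Patricia tries of all blocks of $X_v$ and $Y_v$, for all nodes $v$, can be computed in $O(nL^{1/3})$ time.
\end{lemma}
\begin{proof}
Apart from $O(n)$ time at the root, we spend $O(1+m_v/B)$ time at each node $v$. This sums to the stated bound.

\emph{The sequences $X_v$.} \emph{Window} $g$ of $v$ is the union of blocks $g$ and $g+1$, or block $g$ alone if it is the last one. Call positions $i<j$ \emph{close} if $j-i<B$. In that case both lie in window $\lfloor i/B\rfloor$. A \emph{proxy} for a window is any trie on its positions, numbered from the start of the window, that predicts $\cmp(X_v[i],X_v[j])$ for every close pair $i,j$ in the window. Its predictions for other pairs may be wrong. A proxy always exists, because the Patricia trie of the window is one.

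We compute a proxy for every window, from the leaves upward. A leaf has a single position, so its proxy is trivial. Consider window $g$ of an internal node $v$ at level $\ell$. For $\beta\in\{0,1\}$ let
\[
r_\beta=\rank_\beta(M_v,gB),\qquad g_\beta=\lfloor r_\beta/B\rfloor .
\]
In $O(1)$ time we collect the following $O(B\lg L)$ bits:
\begin{itemize}
\item the level $\ell$, the length of the window, and the bits of $M_v$ in the window;
\item for each $\beta$, the offset $r_\beta\bmod B$ and the proxies of those windows $g_\beta,g_\beta+1,g_\beta+2$ of $v_\beta$ that exist.
\end{itemize}
We claim that these data determine $\cmp(X_v[i],X_v[j])$ for every close pair $i<j$ in the window.

If $M_v[i]\ne M_v[j]$, then the two keys first differ in bit $\ell$, and the one with a $0$ there is smaller. Otherwise both points go to the same child $v_\beta$, where they have positions $i'<j'$ with
\[
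j'-i'\le j-i<B\qquad\text{and}\qquad r_\beta\le i'<r_\beta+2B .
\]
Thus $i',j'$ is a close pair in window $\lfloor i'/B\rfloor\in\{g_\beta,g_\beta+1,g_\beta+2\}$ of $v_\beta$, and the proxy of that window predicts the required value. The differences $i'-g_\beta B$ and $j'-g_\beta B$ follow from $r_\beta\bmod B$ and the collected bits of $M_v$, so we know which proxy and which leaves to consult. This proves the claim.

One lookup on the collected data therefore yields a proxy. To fill in a table entry, we derive the required predictions as above, try all $2^{O(B\lg L)}=n^{o(1)}$ tries, and keep the first that makes them. On data that actually occur, this search succeeds because a proxy exists.

Finally, any two positions of block $g$ are close. So the proxy of window $g$ determines the Patricia trie of block $g$, and another lookup extracts it.

\emph{The sequences $Y_v$.} Set $D_v[0]=0$ and $D_v[j]=\lcp(Y_v[j-1],Y_v[j])$ for $j>0$. Since $Y_v$ is increasing,
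\[
\lcp(Y_v[i],Y_v[j])=\min D_v[i+1..j]\qquad\text{for } i<j .
\]
Hence one lookup turns a block of $D_v$ into the Patricia trie of the same block of $Y_v$. We compute the packed sequence $D_v$ directly at the root, and then proceed downward. A position $j$ with $M_v[j]=\beta$ contributes to $D_{v_\beta}$ the entry $\min D_v[i+1..j]$, where $i$ is the previous position with bit $\beta$, or $-1$ if there is none. So $D_{v_\beta}$ is produced by a left-to-right pass over $D_v$ and $M_v$ whose only state is a running minimum. One lookup advances this pass by a whole block.
\end{proof}

\section{Fast Construction of Ball Inheritance Structures}\label{sec:ball}

Let $\point(v,i)$ return the coordinates of $N_v[i]$. As in~\cite{Chazelle,CLP}, we follow a point through the tree by jumps of increasing length. The jumps lead toward the root and are stored in Elias--Fano form~\cite{Elias}, a representation that was also built from packed input in~\cite{BP}. Bounds of the following kind are known~\cite{GHN,KK}, and we include a direct proof.

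\begin{lemma}\label{lem:ball}
For $2\le\tau\le\sqrt L$, a structure of $O(n\tau\log_\tau L)$ words that supports $\point$ in $O(\log_\tau L)$ time can be constructed in $O(n\sqrt L)$ time.
\end{lemma}
\begin{proof}
Let $h\le 2L$ be a power of two. For a node $v$ at level $\ell$, let $u$ be its ancestor at level $h\lfloor\ell/h\rfloor$, and let $J_{v,h}[i]$ be the position of $N_v[i]$ in $N_u$. The sequence $J_{v,h}$ is increasing, and its values are less than $m_u\le 2^hm_v$.

Cut each value into a \emph{low part}, consisting of its last $\lambda=h+\lceil\lg L\rceil$ bits, and a \emph{high part}. The high parts are nondecreasing and at most $m_v/L$, so they form at most $1+m_v/L$ runs of equal values. We store the packed low parts, the start and value of each run, and a bit vector with $\rank$ that marks the starts of the runs. This takes $O(m_v\lambda+L)$ bits and gives any $J_{v,h}[i]$ in $O(1)$ time. There are two ways to build these representations.
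\begin{enumerate}
\item[(a)] \emph{For all nodes of one level, in $O(n)$ time.} Write out the level and the level of the ancestors, and read off the positions.
\item[(b)] \emph{If $h\le s$, for all nodes of the tree, in $O(n\lambda)$ time.} Work downward. If $h$ divides the level of $v$, then $J_{v,h}$ is the identity. Its runs start at the multiples of $2^\lambda$, and its low parts are copied from a prefix of the packed sequence $(i\bmod 2^\lambda)_{i\in[n]}$, which is prepared once. Otherwise $v=w_\beta$ for its parent $w$, and $J_{v,h}$ is the subsequence of $J_{w,h}$ at the positions where $M_w$ equals $\beta$. Its low parts are obtained by a split. A run $[i,j)$ of $w$ becomes the run $[\rank_\beta(M_w,i),\rank_\beta(M_w,j))$ of $v$, and is dropped if empty. Each node costs $O(1+m_v\lambda/L)$ time.
\end{enumerate}

Round $\tau$ down to a power of two. Let $1=h_0<h_1<\dots<h_t$ consist of the powers of $\tau$ up to $L$, the number $s$, and the least power of two greater than $L$. Then $2\le h_j/h_{j-1}\le\tau$ and $t=O(\log_\tau L)$. For $j=1,\dots,t$, we keep $J_{v,h_j}$ at the nodes $v$ whose level is a positive multiple of $h_{j-1}$.

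To answer $\point(v,i)$, apply the jumps for $h_1,h_2,\dots$ in turn until the root is reached. After jump $j$ the level is a multiple of $h_j$, so either we are at the root or the next jump is stored. Since $h_t>L$, at most $t$ jumps are made. The final position is the $y$-coordinate, and the list stored at the root gives the $x$-coordinate.

The jumps for $h_j$ are kept on at most $L/h_{j-1}$ levels. The space in bits is therefore
\[
\sum_{j=1}^t O\Bigl(\frac{L}{h_{j-1}}\,n(h_j+\lg L)+nL\Bigr)=O\bigl(nL(\tau t+\lg L)\bigr)=O(nL\tau\log_\tau L).
\]
If $h_j\le s$, we build them by (b), in $O(n(h_j+\lg L))$ time, and discard those that are not needed. If $h_j>s$, then $h_{j-1}\ge s$, and we build them by (a), in $O(nL/h_{j-1})$ time. Since the $h_j$ are distinct powers of two, the total is $O(n(s+\lg^2L+L/s))=O(n\sqrt L)$.
\end{proof}

\section{Fast Construction of Threshold Query Structures}\label{sec:scan}

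Let $Z$ be a sequence of $m$ distinct values from $[n]$, and let $q\in[n]$. The \emph{hits} of the threshold query $\scan(Z,i,q)$ are the positions $j\ge i$ with $Z[j]\ge q$. The query is answered online: each \emph{request} returns the next hit in increasing order of position, or announces that none is left.

We first give a wasteful solution, in the spirit of~\cite[Section~3]{NN}. It will be applied only to a small sample.

\begin{lemma}\label{lem:sample}
Given $Z$ explicitly, we can construct in $O(mL^3)$ time a structure of $O(mL^2)$ words that serves the first $k$ requests of any threshold query in $O(\lg L+k)$ time.
\end{lemma}
\begin{proof}
Let $K=\lceil\lg L\rceil$. It suffices to find the first $K$ hits, or all hits if there are fewer, in $O(K)$ time. Whenever $K$ hits have been used up, we start again just after the last of them.

Pad $Z$ with entries $-1$ so that $m$ is a power of two. A \emph{dyadic interval} is a set of positions of the form $[g2^f,(g+1)2^f)$. We store the following, where a list of $K$ positions is shorter if fewer positions qualify.
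\begin{enumerate}
\item[(i)] For each dyadic interval $I$, we store the structure of Lemma~\ref{lem:succ} on its nonnegative values. With each such value $z$, we store the first $K$ positions $j\in I$ with $Z[j]\ge z$.
\item[(ii)] For each $i\in[m]$, we store a partition of $[i,m)$ into dyadic intervals $I_1,\dots,I_r$, from left to right, with $r\le L+1$. For each $0\le e\le r$, we store the positions of the $K$ largest values in $I_1\cup\dots\cup I_e$, sorted by position. We also store the $K$-th largest value $\theta_e$ of this union, or $\theta_e=-1$ if there is none.
\end{enumerate}
The dyadic intervals have total length $O(mL)$, and there are $O(mL)$ lists. To build (i), sort each interval by decreasing value, and insert its positions in that order into a list that retains the $K$ smallest. A list in (ii) is obtained in $O(K^2)$ time from the preceding one and the $K$ largest values of $I_e$. Thus Lemma~\ref{lem:succ} dominates both time and space.

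Given $i$ and $q$, note that $\theta_e<q$ holds exactly when $I_1\cup\dots\cup I_e$ contains fewer than $K$ hits. Find the largest such $e$ by binary search. All hits in this union are among its $K$ largest values, so we read them from (ii). If $e=r$, there are no others. Otherwise we search for the successor of $q$ among the values of $I_{e+1}$ and append its list from (i), which holds the first $K$ hits of $I_{e+1}$, or all of them. The result is an initial segment of the hits, and it has length at least $K$ by the choice of $e$. Each step takes $O(K)$ time.
\end{proof}

\begin{lemma}\label{lem:scan}
Suppose that any entry of $Z$ can be accessed in time $t=O(\lg L)$, and that the Patricia tries of the blocks of $Z$ are given. Then we can construct in $O((1+m/B)\lg L)$ time a structure of $O(m\lg L+L)$ bits that serves the first $k$ requests of any threshold query in $O(\lg L+kt)$ time.
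\end{lemma}
\begin{proof}
Let $Z_0=Z$, and for $r=0,\dots,5$ let $Z_{r+1}[g]$ be the maximum of block $g$ of $Z_r$. We keep the block tries of $Z_0,\dots,Z_5$, but not their values. This takes $O((1+m/B)B\lg L)=O(m\lg L+L)$ bits. The maximum of a block is at the rightmost leaf of its trie, so an entry of any $Z_r$ can be accessed with at most six lookups and one access to $Z$.

For the construction, we write out $Z_1$ using $\lceil m/B\rceil$ accesses. From it we compute $Z_2,\dots,Z_6$, and we build the missing tries by sorting. This takes $O((1+m/B)\lg L)$ time. If $Z_6$ has one entry, we store it, and a query on $Z_6$ is one comparison. Otherwise $Z_6$ has at most $2m/B^6\le 2m/L^4$ entries, and we apply Lemma~\ref{lem:sample} to it, using $O(m/L)$ time and $O(m/L^2)$ words.

For $r<6$ we answer $\scan(Z_r,i,q)$ as follows. There are no hits if $i$ is past the end of $Z_r$. Otherwise, apply Lemma~\ref{lem:blind} to the block containing $i$, remove the positions before $i$ from the mask, and hand out the remaining ones at one lookup each. Whenever a request finds the mask empty, take the next hit $g$ of the single ongoing query
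\[
\scan(Z_{r+1},\lfloor i/B\rfloor+1,q),
\]
and apply Lemma~\ref{lem:blind} to block $g$ of $Z_r$. If there is no such $g$, no hit is left.

The hits of the query on $Z_{r+1}$ are exactly the later blocks of $Z_r$ that contain a hit. So the procedure is correct, and one request on $Z_r$ causes at most two blind searches and at most one request on $Z_{r+1}$. Hence $k$ requests on $Z$ cost $O(kt)$ time on $Z_0,\dots,Z_5$ and $O(\lg L+k)$ time on $Z_6$.
\end{proof}

\section{Optimal Range Reporting and Range Successor with Fast Preprocessing}\label{sec:main}

\begin{theorem}\label{thm:tradeoff}
Let $N$ be a set of $n$ points in an $n\times n$ grid, and let $2\le\tau\le\sqrt{\lg n}$. In $O(n\sqrt{\lg n})$ time we can construct a structure of $O(n\tau\log_\tau\lg n)$ words that lists $N\cap Q$ online in order of $y$-coordinate, for any query rectangle $Q$. Producing the first $k$ points, and deciding whether more exist, takes $O(\lg\lg n+k\log_\tau\lg n)$ time.
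\end{theorem}
\begin{proof}
We first pass to rank space by counting sort, breaking ties arbitrarily. Arrays of $O(n)$ words translate queries and answers in constant time. We make $n$ a power of two by adding diagonal points beyond the existing ranks; no translated query contains them.

Apply Lemmas~\ref{lem:wavelet}, \ref{lem:tries} and~\ref{lem:ball}. At each node $v$, apply Lemma~\ref{lem:scan} to the three sequences $Y_v$, $X_v$ and $\overline X_v$, where $\overline X_v[i]=n-1-X_v[i]$. Their entries are accessed through $\point$ in time $t=O(\log_\tau L)$. The block tries of $\overline X_v$ are the mirror images of those of $X_v$, and take one lookup each. Over all nodes, Lemma~\ref{lem:scan} uses
\[
\sum_v O\bigl((1+m_v/B)\lg L\bigr)=O(nL^{1/3}\lg L)=o(n\sqrt L)
\]
time and $\sum_v O(m_v\lg L+L)$ bits, which is $O(n\lg L)$ words. Since $\lg L\le\tau\log_\tau L$, the bounds on construction time and space follow.

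Let $Q=[a,b]\times[c,d]$ be a nonempty rectangle in rank space. If $a=b$, test the one point at leaf $a$. Otherwise let $u$ be the lowest common ancestor of leaves $a$ and $b$, which is given by the common prefix of $a$ and $b$. For $\beta\in\{0,1\}$, let $i_\beta$ be the first hit of $\scan(Y_{u_\beta},0,c)$, or $m_{u_\beta}$ if there is none. The points of $N_{u_\beta}$ with $y\ge c$ are those from position $i_\beta$ on. All points below $u_0$ have $x\le b$, and all points below $u_1$ have $x\ge a$. Hence the two queries
\[
\scan(X_{u_0},i_0,a)\qquad\text{and}\qquad\scan(\overline X_{u_1},i_1,n-1-b)
\]
together list exactly the points with $a\le x\le b$ and $y\ge c$, each in increasing order of $y$. We convert their hits to points with $\point$, merge the two streams, and stop when both end or the next point has $y>d$. The first $k$ points require $k+O(1)$ requests and calls to $\point$, so the time is $O(\lg L+(k+1)t)=O(\lg L+kt)$.
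\end{proof}

\begin{theorem}[Gao, He and Nekrich~\cite{GHN}]\label{thm:main}
For $n$ points in an $n\times n$ grid and any constant $\epsilon>0$, each of the following can be constructed in $O(n\sqrt{\lg n})$ time:
\begin{enumerate}
\item a structure of $O(n\lg^\epsilon n)$ words for orthogonal range reporting in $O(\lg\lg n+k)$ time;
\item a structure of $O(n\lg\lg n)$ words for orthogonal range successor in $O(\lg\lg n)$ time;
\item a structure of $O(n\lg^\epsilon n)$ words for online sorted range reporting in $O(\lg\lg n+k)$ time.
\end{enumerate}
\end{theorem}
\begin{proof}
We may assume $\epsilon\le1/2$. For the first and third structures, apply Theorem~\ref{thm:tradeoff} with $\tau=\lg^\epsilon n$, so that $\log_\tau\lg n=1/\epsilon$. For the second, apply it with $\tau=2$ and stop after one point.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFK} M.~Ajtai, M.~L. Fredman and J.~Koml\'os. Hash functions for priority queues. \emph{Information and Control}, 63(3):217--225, 1984.

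\bibitem{ABR} S.~Alstrup, G.~S. Brodal and T.~Rauhe. New data structures for orthogonal range searching. In \emph{FOCS}, pages 198--207, 2000.

\bibitem{BGKS} M.~Babenko, P.~Gawrychowski, T.~Kociumaka and T.~Starikovskaya. Wavelet trees meet suffix trees. In \emph{SODA}, pages 572--591, 2015.

\bibitem{BCKM} D.~Belazzougui, F.~Cunial, J.~K\"arkk\"ainen and V.~M\"akinen. Linear-time string indexing and analysis in small space. \emph{ACM Transactions on Algorithms}, 16(2), 2020.

\bibitem{BP} D.~Belazzougui and S.~J. Puglisi. Range predecessor and Lempel--Ziv parsing. In \emph{SODA}, pages 2053--2071, 2016.

\bibitem{CLP} T.~M. Chan, K.~G. Larsen and M.~P\u{a}tra\c{s}cu. Orthogonal range searching on the RAM, revisited. In \emph{SoCG}, pages 1--10, 2011.

\bibitem{CP} T.~M. Chan and M.~P\u{a}tra\c{s}cu. Counting inversions, offline orthogonal range counting, and related problems. In \emph{SODA}, pages 161--173, 2010.

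\bibitem{Chazelle} B.~Chazelle. A functional approach to data structures and its use in multidimensional searching. \emph{SIAM Journal on Computing}, 17(3):427--462, 1988.

\bibitem{Elias} P.~Elias. Efficient storage and retrieval by content and address of static files. \emph{Journal of the ACM}, 21(2):246--260, 1974.

\bibitem{FG} P.~Ferragina and R.~Grossi. The string B-tree: a new data structure for string search in external memory and its applications. \emph{Journal of the ACM}, 46(2):236--280, 1999.

\bibitem{GHN} Y.~Gao, M.~He and Y.~Nekrich. Fast preprocessing for optimal orthogonal range reporting and range successor with applications to text indexing. In \emph{ESA}, LIPIcs 173, pages 54:1--54:18, 2020. Full version: arXiv:2006.11978.

\bibitem{GORR} R.~Grossi, A.~Orlandi, R.~Raman and S.~S. Rao. More haste, less waste: lowering the redundancy in fully indexable dictionaries. In \emph{STACS}, pages 517--528, 2009.

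\bibitem{HMP} T.~Hagerup, P.~B. Miltersen and R.~Pagh. Deterministic dictionaries. \emph{Journal of Algorithms}, 41(1):69--85, 2001.

\bibitem{KK} D.~Kempa and T.~Kociumaka. Constant-time inverse suffix array queries in compact space and sublinear-time construction of suffix array indexes. arXiv:2608.19123, 2026.

\bibitem{MNV} J.~I. Munro, Y.~Nekrich and J.~S. Vitter. Fast construction of wavelet trees. \emph{Theoretical Computer Science}, 638:91--97, 2016.

\bibitem{NN} Y.~Nekrich and G.~Navarro. Sorted range reporting. In \emph{SWAT}, pages 271--282, 2012. arXiv:1204.4509. (Section~3 introduces binary search on tree levels, and Section~4 the precomputed lists of first points.)

\bibitem{PT} M.~P\u{a}tra\c{s}cu and M.~Thorup. Time-space trade-offs for predecessor search. In \emph{STOC}, pages 232--240, 2006.

\bibitem{Willard} D.~E. Willard. Log-logarithmic worst-case range queries are possible in space $\Theta(N)$. \emph{Information Processing Letters}, 17(2):81--84, 1983.

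\bibitem{Zhou} G.~Zhou. Two-dimensional range successor in optimal time and almost linear space. \emph{Information Processing Letters}, 116(2):171--174, 2016.

\end{thebibliography}

\end{document}
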